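\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{The Littlewood--Offord Problem for Separated Sets in Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1978, Jones \cite{Jones} asked whether Kleitman's solution of the Littlewood--Offord problem extends from two-element sets to larger ones. If $A_1,\ldots,A_n$ are finite sets of vectors, each with mutual distances at least $1$, is the number of sums $a_1+\ldots+a_n$ in a set of diameter less than $1$ largest for arithmetic progressions on a line? Leader and Radcliffe \cite{LR} raised the analogous conjecture for random variables, and an asymptotic form is known in each fixed dimension. We prove the exact bound in every normed space, for sets of bounded size and all large $n$. We also show that it fails for $n=3$, which disproves the Leader--Radcliffe conjecture for general norms. The proof cuts products of hypercubes into rectangles to show that a nearly extremal family is thin in only one direction, and uses that direction to make the family an antichain.
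\end{abstract}

\maketitle

\section{Introduction}
Chain decompositions have been tied to the Littlewood--Offord problem since Erd\H{o}s \cite{Erdos} observed that, for real numbers of absolute value at least $1$, the subsets whose sums lie in an open unit interval form an antichain after a change of signs. Katona \cite{Katona} and Kleitman \cite{K65} extended the resulting bound $\binom{n}{\lfloor n/2\rfloor}$ to the plane. In 1970 Kleitman \cite{K70} removed the restriction on the dimension, by imitating the inductive construction of a symmetric chain decomposition of the hypercube. His argument works in any normed space.

A subset sum chooses one point from each of $n$ pairs. It is natural to replace the pairs by \textit{blocks} $A_1,\ldots,A_n$, meaning finite sets whose points are at mutual distance at least $1$. On the line, the tuples whose sums lie in an open unit interval are again an antichain, now in a product of chains. So there are at most as many of them as in the middle level of that product \cite{BTK}. Jones \cite{Jones} asked whether this bound survives in higher dimensions.

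Leader and Radcliffe \cite{LR} studied independent random variables which give mass at most $1/k$ to every open set of diameter at most $1$. They proved that on the line the uniform distribution on $\{1,\ldots,k\}$ makes the sum most concentrated, and that for $k=2$ the same bound holds in any normed space. We refer to the assertion for all $k$ and all normed spaces as the Leader--Radcliffe conjecture. To our knowledge, the strongest earlier result on these questions is due to Ju\v{s}kevi\v{c}ius and Kurauskas \cite{JK}. Using the strong perfect graph theorem, they established the one-dimensional bound up to a factor $1+o(1)$ in each fixed finite-dimensional normed space.

For blocks of bounded size, our Theorem 3.1 removes both the error term and the dependence on the space: the one-dimensional bound holds exactly as soon as $n$ is large in terms of the block sizes. Theorem 3.3 shows that some condition on $n$ is needed. There are three blocks of size $5$ with $20$ sums in an open unit cube, whereas the line allows only $19$.

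We use symmetric chains from the point of view taken by Spink \cite{Spink} in his work on orthogonal chain decompositions. Chain decompositions of two posets cut their product into rectangles, which can then be treated one at a time, and Kleitman's induction is the case of a $2\times m$ rectangle. One would like to split every product of two blocks in the way that a rectangle splits into symmetric chains. Our example shows that this cannot be done (Remark 4.4), so we use the rectangles differently. They will show that a family of nearly maximal size cannot lie close to two transversal hyperplanes at once. Such uses of rectangles go back to \cite{Katona,K65}, and the estimate is in the spirit of Hal\'asz \cite{Halasz}.

The strategy is as follows. For any two points of a block, the Hahn--Banach theorem gives a hyperplane separating the tuples which use one point from those which use the other. A density increment argument shows that a nearly extremal family looks uniform on every small set of coordinates, which forces it to lie close to one of these hyperplanes. The rectangles then show that all of the hyperplanes are nearly parallel. Their common direction orders each block, and a convexity argument proves that the family is an antichain for these orders, with no exceptional elements. This last step is what makes the bound exact.

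The paper is laid out as follows.
\begin{itemize}
\item Sections 2 and 3 contain the definitions and the main results.
\item In Section 4, we recall Kleitman's argument, reformulate the problem in terms of separating hyperplanes, and construct the example for Theorem 3.3.
\item In Section 5, we introduce extremal sequences and show that they are nearly uniform.
\item In Section 6, we carry out the count in rectangles.
\item In Section 7, we compare the separating hyperplanes.
\item In Section 8, we order the blocks and rule out comparable pairs.
\item In Section 9, we deduce Theorems 3.1 and 3.2.
\end{itemize}

\section{Definitions}
All normed spaces are real, and may be infinite dimensional.

\begin{defn}
A \textit{block} is a finite set in a normed space whose distinct points are at distance at least $1$. Given blocks $A_1,\ldots,A_n$ in the same space, write $\Omega=A_1\times\ldots\times A_n$ and $k_i=|A_i|$. A family $F\subseteq\Omega$ is \textit{concentrated} if any two of the sums $x_1+\ldots+x_n$ with $x\in F$ are at distance less than $1$.
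\end{defn}

Let $w(k_1,\ldots,k_n)$ be the largest coefficient of $\prod_i(1+t+\ldots+t^{k_i-1})$. Given a linear order on each $A_i$, we call $F$ an \textit{antichain} if it has no two distinct elements $x,y$ with $x_i\le y_i$ for all $i$.

The \textit{density} of $F$ is $p(F)=|F|/|\Omega|$. For $J\subseteq[n]$ let $\Omega_J=\prod_{j\in J}A_j$. For $\alpha\in\Omega_J$, the \textit{slice} $F_\alpha\subseteq\Omega_{J^c}$ consists of the tuples which complete $\alpha$ to an element of $F$. Slices of a concentrated family are concentrated. The symbols $\Prob,\E$ refer to a uniformly random element of $\Omega$, and $\Prob_F,\E_F$ to a uniformly random element of $F$. We abbreviate $\E_{F_\alpha}$ to $\E_\alpha$. When one coordinate $j$ is under discussion and $a\in A_j$, we write $F_a$ and $\E_a$ for the slice $x_j=a$.

The next definition makes sense for any product of finite sets.

\begin{defn}
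A \textit{form} is a real function $g(x)=\sum_jg_j(x_j)$ on $\Omega$ in which every $g_j$ has mean zero on $A_j$. We set $\langle g,h\rangle=\E(gh)$, so that $\|g\|^2=\sum_j\|g_j\|^2$. Write $g_J=\sum_{j\in J}g_j$ and $g_{-j}=g-g_j$.

A \textit{step} in coordinate $j$ is an ordered pair $v=(a,b)$ of distinct elements of $A_j$, and we put $g(v)=g_j(b)-g_j(a)$. A \textit{separator} for this step, with respect to $F$, is a form $g$ with $g_j=0$ such that $g(x)>g(y)$ whenever $x,y\in F$ have $x_j=a$ and $y_j=b$.
\end{defn}

\section{Main Results}
Theorems 3.1 and 3.2 are proved in Section 9, and Theorem 3.3 in Subsection 4.3.

\begin{thm}
For every $K\ge2$ there is an $n_0$ with the following property. If $n\ge n_0$ and $A_1,\ldots,A_n$ are blocks in any normed space with $2\le k_i\le K$, then every concentrated family satisfies
\[
|F|\le w(k_1,\ldots,k_n).
\]
\end{thm}

Equality is attained by $A_i=\{0,1,\ldots,k_i-1\}\subset\mathbb{R}$. The bound comes from a structural statement.

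\begin{thm}
For every $K\ge2$ there are $\delta>0$ and $n_0$ with the following property. If $n\ge n_0$, $2\le k_i\le K$, and $F$ is a concentrated family with $|F|\ge(1-\delta)w(k_1,\ldots,k_n)$, then the blocks can be linearly ordered so that $F$ is an antichain.
\end{thm}

The requirement that $n$ be large cannot be dropped.

\begin{thm}
For every prime $k\ge5$ there are three blocks of size $k$ in $\mathbb{R}^{3k(k-1)/2}$, with the supremum norm, which admit a concentrated family of size
\[
k^2-k>\frac{3k^2+1}{4}=w(k,k,k).
\]
\end{thm}

The sums in this example lie in an open unit cube. The uniform distribution on a block of size $k$ gives mass at most $1/k$ to every open set of diameter at most $1$, so Theorem 3.3 disproves the Leader--Radcliffe conjecture.

We make no claim about small $n$ in Euclidean space. Nor do we decide the large $n$ case of the conjecture for distributions which are not mixtures of uniform distributions on blocks of size $k$. Our $n_0$ depends on $K$, and we do not compute it.

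\section{Groundwork}
\subsection{Chains and duplication}
By the theorem of de Bruijn, Tengbergen and Kruyswijk \cite{BTK}, a product of chains of sizes $k_1,\ldots,k_n$ can be partitioned into $w(k_1,\ldots,k_n)$ symmetric chains. In particular, no antichain is larger than this. For $d\ge1$, the $d$-dimensional hypercube splits into $\binom{d}{\lfloor d/2\rfloor}\le2^d/\sqrt d$ chains which skip no ranks.

Put $\sigma^2=\sum_i(k_i^2-1)/12$. The local limit theorem for lattice variables (see \cite[Chapter VII]{Petrov}) gives
\begin{equation}\label{llt}
\frac{w(k_1,\ldots,k_n)}{|\Omega|}=\frac{1+o(1)}{\sqrt{2\pi}\,\sigma}
\end{equation}
as $n\to\infty$, uniformly for $2\le k_i\le K$.

Kleitman's theorem \cite{K70} says that $|F|\le\binom{n}{\lfloor n/2\rfloor}$ for a concentrated family when all $k_i=2$. We recall the reason. Let $S$ be a set of tuples whose sums are at mutual distance at least $1$, and let $\{a,b\}$ be the next block. Take a functional $f$ of norm $1$ with $f(b-a)\ge1$, and let $s\in S$ have the sum on which $f$ is largest. Then $(S\times\{a\})\cup\{(s,b)\}$ and $(S\setminus\{s\})\times\{b\}$ have the same property as $S$. Their sizes are those of the symmetric chains in a $2\times|S|$ rectangle. By induction $\Omega$ splits into $\binom{n}{\lfloor n/2\rfloor}$ such sets, and $F$ meets each at most once.

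\begin{lem}\label{crude}
If $n\ge1$ and all $k_i\ge2$, then every concentrated family has density at most $n^{-1/2}$.
\end{lem}
\begin{proof}
Choose a random pair from each block, apply Kleitman's theorem to the product of the pairs, and average.
\end{proof}

\subsection{Separators}
The next two lemmas show that separators capture all of the geometry in the problem.

\begin{lem}\label{separate}
If $F$ is concentrated, then every step has a separator.
\end{lem}
\begin{proof}
Let $(a,b)$ be a step in coordinate $j$, and take a functional $f$ of norm $1$ with $f(b-a)\ge1$. If $x,y\in F$ have $x_j=a$ and $y_j=b$, then $f(\sum_iy_i-\sum_ix_i)<1$. Hence $\sum_{i\ne j}f(y_i)<\sum_{i\ne j}f(x_i)$. Subtracting its mean from each term gives a form.
\end{proof}

\begin{lem}\label{realize}
Let $F$ be a subset of a product of finite sets $B_1\times\ldots\times B_n$ for which every step has a separator, and let $m=\sum_j\binom{|B_j|}{2}$. Then the $B_j$ can be identified with blocks in $(\mathbb{R}^m,\|\cdot\|_\infty)$ so that the sums of the elements of $F$ lie in $(0,1)^m$.
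\end{lem}
\begin{proof}
We construct one coordinate of $\mathbb{R}^m$ for each $j$ and each pair $\{a,b\}\subseteq B_j$. Take a separator $g$ for $(a,b)$ and a real $\theta$ with $g>\theta$ on $F_a$ and $g<\theta$ on $F_b$. Define $u$ on $B_j$ by $u(a)=0$, $u(b)=1$, and $u=1/2$ elsewhere. For small $\epsilon>0$, the function $u(x_j)+\epsilon(g(x)-\theta)$ maps $F$ into $(0,1)$. It is the sum of $u-\epsilon\theta$ on $B_j$ and of $\epsilon g_i$ on $B_i$ for $i\ne j$, and we use these functions as the new coordinate. In this coordinate $a$ and $b$ differ by $1$.
\end{proof}

\subsection{Three blocks of prime size}
The example is the cyclic Latin square with a transversal removed. Breaking two-coloured cycles by such a deletion is a familiar device for acyclic edge colourings (see \cite{ASZ}).

\begin{proof}[Proof of Theorem 3.3]
Let
\[
F=\{x\in(\mathbb{Z}/k\mathbb{Z})^3: x_1+x_2+x_3=0\}\setminus\{(t,t,-2t):t\in\mathbb{Z}/k\mathbb{Z}\},
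\]
so that $|F|=k^2-k$. Fix a step $(a,b)$ in any coordinate, and regard the slices $F_a,F_b$ as sets of edges in the complete bipartite graph on the other two coordinates. Before the deletion they are two perfect matchings. Their union is a single cycle, because $a-b$ generates $\mathbb{Z}/k\mathbb{Z}$. As $k$ is odd, the deletion removes one edge from each matching, so $F_a\cup F_b$ is a forest.

On a forest we can choose vertex weights with any prescribed sums along the edges. Choose them to sum to $1$ along the edges of $F_a$ and to $-1$ along the edges of $F_b$. After subtracting means, this is a separator. Lemma \ref{realize} now supplies the blocks. Finally, $k^2-k>(3k^2+1)/4$ for $k\ge5$.
\end{proof}

\begin{rmk}
For $k=5$, the product $A_1\times A_2$ in this example cannot be split into sets of sizes $9,7,5,3,1$ within each of which the sums are at mutual distance at least $1$. Indeed, for such a set $S$, the family $F$ has at most $\min(|S|,5)$ elements in $S\times A_3$. This would give $|F|\le19$. So Kleitman's induction does not extend to general rectangles.
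\end{rmk}

\subsection{Moments of forms}
From now on $K$ is fixed and all blocks have between $2$ and $K$ elements. The letters $c,C$ denote positive constants depending only on $K$, which may change from line to line. The same applies to the constants in $O(\cdot)$.

Every form satisfies $\max|g_j|\le\sqrt K\|g_j\|$. Expanding the fourth power therefore gives $\E g^4\le(K+3)\|g\|^4$. Thus, if $Y=g-\theta$ for a form $g$ and a real $\theta$, then
\begin{equation}\label{moments}
\E Y^4\le C(\E Y^2)^2\qquad\text{and}\qquad\E|Y|\ge c(\E Y^2)^{1/2},
\end{equation}
where the second inequality follows from the first by H\"older's inequality.

\section{Extremal sequences and the notion of thickness}
Let
\[
\gamma=\limsup_{n\to\infty}\ \sup\ p(F)\sigma,
\]
where the supremum is over all normed spaces, all choices of $n$ blocks, and all concentrated families. Since $n/4\le\sigma^2\le K^2n/12$, Lemma \ref{crude} shows that $\gamma$ is finite. Progressions on the line and \eqref{llt} show that $\gamma\ge(2\pi)^{-1/2}$.

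\begin{defn}
A sequence of concentrated families is \textit{extremal} if $n\to\infty$ and $p(F)\sigma\to\gamma$ along it. We suppress the index and say that $F$ is extremal. Assertions about $F$ are then meant for all sufficiently late terms of the sequence, and $o(1)$ refers to the sequence.
\end{defn}

An extremal $F$ has $p(F)\ge c/\sqrt n$. Sections 5--8 are devoted to the following statement.

\begin{thm}\label{core}
If $F$ is extremal, then the blocks can be ordered so that $F$ is an antichain.
\end{thm}

Throughout these sections $F$ is extremal. For $J\subseteq[n]$, let $f_J(\alpha)=p(F_\alpha)/p(F)$. This is the density, with respect to the uniform measure on $\Omega_J$, of the distribution of $x_J$ for a random $x\in F$.

\begin{lem}\label{marginal}
Uniformly for $|J|\le n/2$, we have $f_J\le1+K^2|J|/n+o(1)$. If $|J|$ is bounded, then $f_J=1+o(1)$ and every slice $F_\alpha$ with $\alpha\in\Omega_J$ is extremal.
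\end{lem}
\begin{proof}
Let $\sigma'$ be the value of $\sigma$ for the blocks outside $J$. By the definition of $\gamma$,
\[
p(F_\alpha)\le\frac{\gamma+o(1)}{\sigma'}=(1+o(1))\,p(F)\,\frac{\sigma}{\sigma'}.
\]
Also $\sigma'^2\ge n/8$ and $\sigma^2-\sigma'^2\le K^2|J|/12$, so $\sigma/\sigma'\le1+K^2|J|/n$. If $|J|$ is bounded, then $f_J$ takes boundedly many values, each at most $1+o(1)$, and their average is $1$. So all of them are $1+o(1)$, while $\sigma/\sigma'\to1$.
\end{proof}

\begin{rmk}
For fixed $r$, any estimate that we prove for all extremal sequences holds simultaneously for all slices $F_\alpha$ with $|J|\le r$. Otherwise we could pick an offending slice from infinitely many terms, and these slices would form an extremal sequence. We use this without further comment.
\end{rmk}

If $f_J\le1+\epsilon$ with $\epsilon\le1$, then $|f_J-1|\le1$ and $\E|f_J-1|=2\E(f_J-1)_+\le2\epsilon$. Hence
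\begin{equation}\label{close}
\E|f_J-1|^q\le2\epsilon\qquad\text{for all }q\ge1.
\end{equation}

\begin{lem}\label{means}
The following hold uniformly over forms $g$.
\begin{enumerate}
\item $\E_Fg^2\le C\|g\|^2$.
\item $\E_Fg=o(\|g\|)$.
\item There is a coordinate $i$, independent of $g$, such that $\E_ag=\E_Fg+O(\|g\|/\sqrt n)$ for all $a\in A_i$ whenever $g_i=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), split $[n]$ into three sets $J$ of size at most $n/2$, and use $f_J\le C$ on each.

For (2), fix a large $m$ and split $[n]$ into $m$ sets $J$ of size at most $2n/m$. On each of them $f_J\le1+3K^2/m$. By H\"older's inequality, \eqref{moments} and \eqref{close},
\[
|\E_Fg_J|=|\E((f_J-1)g_J)|\le Cm^{-3/4}\|g_J\|.
\]
Summing and applying Cauchy--Schwarz gives $|\E_Fg|\le Cm^{-1/4}\|g\|$, and $m$ was arbitrary.

For (3), let $\mathcal{B}_i$ be an orthonormal basis of the mean zero functions on $A_i$, and put
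\[
R_i=\sum_{\chi\in\mathcal{B}_i}\Big((\E_F\chi)^2+\sum_{j\ne i}\sum_{\chi'\in\mathcal{B}_j}(\E_F\chi\chi')^2\Big).
\]
Split $[n]$ into five nearly equal sets. If $J$ is a union of two of them, then $\E f_J^2\le C$. The functions $\chi$ and $\chi\chi'$ involving only coordinates in $J$ are orthonormal, so Bessel's inequality bounds the sum of their terms by $C$. Hence $\sum_iR_i\le C$, and we can choose $i$ with $R_i\le C/n$. Expanding the indicator of $x_i=a$ in terms of $1$ and $\mathcal{B}_i$, we get
\[
\Prob_F(x_i=a)=\frac1{k_i}+O(n^{-1/2}),\qquad \E_F(g1_{x_i=a})=\frac{\E_Fg}{k_i}+O(\|g\|n^{-1/2}).
\]
Dividing and using (1) gives the claim.
\end{proof}

\begin{defn}
The \textit{thickness} of $F$ with respect to a form $g$ is $D_F(g)=\min_\theta\E_F|g-\theta|$. For slices we write $D_\alpha$ and $D_a$.
\end{defn}

Thickness is a seminorm. It satisfies $\E_F|g-\E_Fg|\le2D_F(g)$, and $D_F(g)\le C\|g\|$ by Lemma \ref{means}(1). If $g$ is a separator for $(a,b)$, then taking $\theta$ between its values on the two slices gives
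\begin{equation}\label{gap}
D_a(g)+D_b(g)\le\E_ag-\E_bg.
\end{equation}
A form for which $F$ is thin has to involve many coordinates.

\begin{lem}\label{spread}
There is an $\eta\in(0,1/2)$ depending only on $K$ with the following property. If $g\ne0$ and $D_F(g)\le\eta\|g\|$, then at least $\eta n$ coordinates have a step $v$ with $g(v)\ge\eta\|g\|/\sqrt n$.
\end{lem}
\begin{proof}
Assume $\|g\|=1$, and let $J=\{j:\|g_j\|\ge\eta/\sqrt n\}$. Since $g_j$ has mean zero, its range is at least $\|g_j\|$, so it suffices to show that $|J|\ge\eta n$. Suppose not. We have $\|g_{J^c}\|\le\eta$, so $\|g_J\|\ge1/2$ and $D_F(g_J)\le C\eta$.

On the other hand, $f_J\le1+2K^2\eta$. For $Y=g_J-\theta$, Cauchy--Schwarz together with \eqref{moments} and \eqref{close} gives
\[
\E_F|Y|\ge\E|Y|-(\E(f_J-1)^2)^{1/2}(\E Y^2)^{1/2}\ge(c-C\sqrt\eta)(\E Y^2)^{1/2}.
\]
As $\E Y^2\ge1/4$ for every $\theta$, this is a contradiction when $\eta$ is small enough.
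\end{proof}

We fix this $\eta$ for the rest of the paper.

\section{Products of two hypercubes}
In this section we show that $F$ can be very thin in at most one direction.

\begin{thm}\label{rigid}
Fix $T\ge1$. Suppose that $\phi\ne0$ is a form with $D_F(\phi)\le T\|\phi\|/\sqrt n$. Then every form $\psi$ orthogonal to $\phi$ satisfies $D_F(\psi)\ge c\|\psi\|/T$.
\end{thm}

To find hypercubes inside $\Omega$, suppose that we have chosen a step $v_j=(a_j,b_j)$ for each $j$ in a set $J$. Partition $A_j$ into $\{a_j,b_j\}$ and singletons for $j\in J$, and partition the other blocks into singletons. The products of the parts will be called \textit{cells}. Each cell is a hypercube, ordered by declaring $a_j<b_j$, and we call its directions the \textit{active} coordinates.

In the cell of a random $x\in\Omega$, the coordinates of $J$ are active independently, each with probability at least $2/K$. By Chebyshev's inequality, for nonempty $J'\subseteq J$,
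\begin{equation}\label{active}
\Prob(\text{fewer than }|J'|/K\text{ coordinates of }J'\text{ are active})\le2K/|J'|.
\end{equation}
We start with the count for a single hypercube, which is Erd\H{o}s's argument.

\begin{lem}\label{slab}
If at least $\eta n/2$ coordinates have a step with $\phi(v)\ge\eta$, then $\Prob(|\phi-\theta|\le T)\le CT/\sqrt n$ for all real $\theta$ and all $T\ge1$.
\end{lem}
\begin{proof}
Form cells from these steps. By \eqref{active}, the cells of dimension less than $\eta n/(2K)$ have total probability $O(1/n)$. Any other cell $Q$ splits into at most $C|Q|/\sqrt n$ chains. Each chain has at most $2T/\eta+1$ points with $|\phi-\theta|\le T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Normalize so that $\|\phi\|=\|\psi\|=\sqrt n$, and write $D_F(\psi)=\delta\sqrt n$. We may assume $\delta\le\eta/2$. By Markov's inequality there is an $L\ge1$, depending only on $K$, such that in all but $\eta n/4$ coordinates every step has $|\phi(v)|,|\psi(v)|\le L$. Call these coordinates \textit{tame}, and put $\kappa=\eta/(2L)$.

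By Lemma \ref{spread}, at least $3\eta n/4$ tame coordinates have a step $v_j$ with $\phi(v_j)\ge\eta$. The ratios $\psi(v_j)/\phi(v_j)$ lie in $[-L/\eta,L/\eta]$. By pigeonhole, there are a number $\lambda$ in this interval and a set $J_1$ of these coordinates, with $cn\le|J_1|\le\eta n/4$, on which the ratio is within $\kappa$ of $\lambda$. For $g=\psi-\lambda\phi$ we thus have
\[
\phi(v_j)\ge\eta,\qquad|g(v_j)|\le\kappa\phi(v_j)\qquad(j\in J_1).
\]
Now $\|g\|\ge\sqrt n$ by orthogonality, and $D_F(g)\le M$, where $M=\delta\sqrt n+LT/\eta\le\eta\sqrt n$. So Lemma \ref{spread} applies to $g$ as well. It gives a set $J_2$ of at least $\eta n/2$ tame coordinates outside $J_1$, with steps satisfying
\[
g(v_j)\ge\eta,\qquad|\phi(v_j)|\le L\qquad(j\in J_2).
\]
For suitable $\theta,\theta'$, Markov's inequality shows that at least half of $F$ lies in
\[
R=\{x\in\Omega:|\phi(x)-\theta|\le4T,\ |g(x)-\theta'|\le4M\}.
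\]

Form cells from the steps in $J_1\cup J_2$. Each cell $Q$ is a product of two hypercubes, one with directions in $J_1$ and one with directions in $J_2$. By \eqref{active}, both have dimension at least $cn$, except in cells of total probability $O(1/n)$. When they do, take a symmetric chain decomposition of each. The products of the chains partition $Q$ into at most $C|Q|/n$ rectangles.

We count the points of $R$ in one rectangle, whose rows run in the $J_1$ directions. Along a row $\phi$ increases by at least $\eta$ at each step, so a row contains at most $CT$ points of $R$. Suppose that $x,y\in R$ lie in rows which are $s$ apart, and let $z$ be the point in the column of $x$ and the row of $y$. Then
\[
|\phi(z)-\phi(x)|\le Ls,\qquad|g(z)-g(x)|\ge\eta s.
\]
Since $y$ and $z$ lie in the same row,
\[
|g(y)-g(z)|\le\kappa|\phi(y)-\phi(z)|\le\kappa(8T+Ls).
\]
It follows that $8M\ge|g(y)-g(x)|\ge\eta s/2-8\kappa T$, so $s\le C(\delta\sqrt n+T)$. The rectangle therefore contains at most $CT(\delta\sqrt n+T)$ points of $R$. Summing over the rectangles,
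\[
\frac{c}{\sqrt n}\le p(F)\le2\Prob(R)\le\frac{CT(\delta\sqrt n+T)}{n}.
\]
As $T$ is fixed and $n\to\infty$, this gives $\delta\ge c/T$.
\end{proof}

\section{A common direction for the separators}
We now show that the separators are all close to multiples of a single form.

\begin{thm}\label{direction}
There is a form $\phi$ with $\|\phi\|=\sqrt n$, and a way of declaring exactly one of the steps $(a,b),(b,a)$ to be \textit{upward} for every pair in every block, such that the following hold.
\begin{enumerate}
\item $\E_F|\phi-\E_F\phi|\le C$, and $\max_{j,a}|\phi_j(a)|=o(\sqrt n)$.
\item Every upward step $v$, in a coordinate $j$, satisfies $\phi(v)\ge-C$ and has a separator
\[
g^v=\phi_{-j}+\psi^v\qquad\text{with}\qquad\|\psi^v\|\le C(|\phi(v)|+1).
\]
\item In all but at most $C$ coordinates, every upward step satisfies $\phi(v)\ge c$.
\end{enumerate}
\end{thm}

Part (1) is Lemma \ref{exists}, part (2) is Lemma \ref{parallel}, and part (3) follows from Lemmas \ref{ties} and \ref{reversed}. By Lemma \ref{marginal} all slices in a single coordinate are nonempty, so separators are nonzero.

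\begin{lem}\label{exists}
There is a form $\phi$ of norm $\sqrt n$ satisfying (1).
\end{lem}
\begin{proof}
Take the coordinate $i$ from Lemma \ref{means}(3), and fix $a\in A_i$. For each other $b\in A_i$, let $h^b$ be a separator for $(a,b)$ of norm $\sqrt n$. By \eqref{gap} and the choice of $i$,
\[
D_a(h^b)+D_b(h^b)\le C.
\]
Let $\phi$ be any one of the $h^b$. For each $b\ne a$ write $h^b=\lambda\phi+\psi$ with $\psi$ orthogonal to $\phi$, so that $|\lambda|\le1$. Then $D_a(\psi)\le C$, and Theorem \ref{rigid} applied to the slice $F_a$ gives $\|\psi\|\le C$. Hence $|\lambda|\ge1/2$, and
\[
D_b(\phi)\le2(D_b(h^b)+D_b(\psi))\le C.
\]
So on every slice in coordinate $i$, the form $\phi$ is within $O(1)$ of its mean on average. These means are all $\E_F\phi+O(1)$ by the choice of $i$, which proves the first assertion.

Put $\theta_0=\E_F\phi$. A slice in any coordinate $j$ contains at least a $1/(2K)$ fraction of $F$. Therefore, for $a\in A_j$,
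\begin{equation}\label{slicemean}
D_a(\phi_{-j})\le C,\qquad\E_a\phi_{-j}=\theta_0-\phi_j(a)+O(1).
\end{equation}
Both $\theta_0$ and $\E_a\phi_{-j}$ are $o(\sqrt n)$ by Lemma \ref{means}(2), and hence so is $\phi_j(a)$.
\end{proof}

We keep $\phi$ and $\theta_0$ fixed. Note that $\|\phi_{J^c}\|=(1-o(1))\sqrt n$ for bounded $|J|$.

\begin{lem}\label{parallel}
The upward steps can be chosen so that (2) holds.
\end{lem}
\begin{proof}
Let $g$ be a separator for a step $v=(a,b)$ in coordinate $j$. Write $g=\lambda\phi_{-j}+\psi$ with $\psi$ orthogonal to $\phi_{-j}$. By \eqref{slicemean} and Lemma \ref{means}(2) for the two slices,
\begin{equation}\label{meangap}
0<\E_ag-\E_bg=\lambda(\phi(v)+O(1))+o(\|\psi\|).
\end{equation}
Theorem \ref{rigid} for $F_a$, together with \eqref{gap} and \eqref{slicemean}, gives
\[
c\|\psi\|\le D_a(\psi)\le D_a(g)+C|\lambda|\le|\lambda|(|\phi(v)|+C)+o(\|\psi\|).
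\]
Thus $\|\psi\|\le C|\lambda|(|\phi(v)|+1)$, and in particular $\lambda\ne0$. Since $-g$ is a separator for $(b,a)$, we may interchange $a$ and $b$ if necessary, and rescale, to make $\lambda=1$. We declare the resulting step $v$ upward. Now \eqref{meangap} gives $\phi(v)+C+o(|\phi(v)|+1)>0$, so $\phi(v)\ge-C$.
\end{proof}

\begin{lem}\label{ties}
There is a positive integer $r_0$, depending only on $K$, such that fewer than $r_0$ coordinates have a step with $|\phi(v)|\le1/r_0$.
\end{lem}
\begin{proof}
Suppose that a set $J$ of $r_0$ coordinates has such steps, and form cells from them. A cell is $B\times\{z\}$, where $B\subseteq\Omega_J$ is a product of parts and $z\in\Omega_{J^c}$. On $B$, the form $\phi_J$ varies by at most $1$.

At least half of $F$ satisfies $|\phi-\theta_0|\le C$. For fixed $B$, a cell containing such a point has $\phi_{J^c}(z)$ in a fixed interval of length $O(1)$. By Lemmas \ref{spread} and \ref{slab}, this holds for at most a $C/\sqrt n$ fraction of the $z$, with $C$ independent of $r_0$. If $B$ has dimension at least $r_0/K$, then $F$ has density at most $\sqrt{K/r_0}$ in each cell $B\times\{z\}$ by Lemma \ref{crude}. Using \eqref{active} for the remaining $B$, we obtain
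\[
\frac{p(F)}2\le\frac{C}{\sqrt n}\left(\sqrt{\frac K{r_0}}+\frac{2K}{r_0}\right).
\]
For large $r_0$ this contradicts $p(F)\ge c/\sqrt n$.
\end{proof}

\begin{lem}\label{reversed}
At most $C$ coordinates have an upward step with $\phi(v)<-1/r_0$.
\end{lem}
\begin{proof}
Let $J$ be the set of these coordinates, with upward steps $v_j=(a_j,b_j)$. By Lemma \ref{parallel} we have $|\phi(v_j)|\le C$, and so $\|\psi^{v_j}\|\le C$.

Let $G=\{x\in F:|\phi(x)-\theta_0|\le T\}$, where $T$ is a large constant to be chosen. This omits at most a $C/T$ fraction of $F$, and of each slice in a single coordinate. Parts (1) and (2) of Lemma \ref{means} for the slice, together with Cauchy--Schwarz, give
\[
|\E_G(\psi^{v_j}\mid x_j=a)|\le o(1)+CT^{-1/2}\qquad(a\in A_j).
\]
Choose $T$, depending only on $K$, so that this is at most $1/(4r_0)$ and $G$ retains at least half of every such slice.

The separator $g^{v_j}=\phi-\phi_j+\psi^{v_j}$ has larger average on $G\cap\{x_j=a_j\}$ than on $G\cap\{x_j=b_j\}$. Hence
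\[
\E_G(\phi\mid x_j=a_j)-\E_G(\phi\mid x_j=b_j)>-\phi(v_j)-\frac1{2r_0}>\frac1{2r_0}.
\]
Now put
\[
h=\sum_{j\in J}\left(\frac{1_{x_j=a_j}}{\Prob_G(x_j=a_j)}-\frac{1_{x_j=b_j}}{\Prob_G(x_j=b_j)}\right).
\]
Then $\E_Gh=0$ and $\E_G((\phi-\theta_0)h)\ge|J|/(2r_0)$. The function $h$ differs by a constant from a form $\tilde h$ of norm at most $C\sqrt{|J|}$. By Lemma \ref{means}(1),
\[
\E_Gh^2\le\E_G\tilde h^2\le2\E_F\tilde h^2\le C|J|.
\]
Since $|\phi-\theta_0|\le T$ on $G$, we get $|J|/(2r_0)\le CT\sqrt{|J|}$, so $|J|$ is bounded.
\end{proof}

\section{Ordering the blocks}
We now prove Theorem \ref{core}. The estimates of Section 7 will rule out comparable pairs which differ in many coordinates. For pairs which differ in few coordinates the errors are too large, and we need an exact way of comparing different separators. It comes from a line which meets the convex hulls of all the relevant slices.

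\begin{lem}\label{height}
Fix $r$. For every $J$ with $1\le|J|\le r$, there are a function $t:\Omega_J\to\mathbb{R}$ and numbers $\kappa_v>0$, indexed by the upward steps in the coordinates of $J$, with the following property. If $v=(a,b)$ is an upward step in a coordinate $j\in J$, and $\alpha,\beta\in\Omega_J$ have $\alpha_j=a$ and $\beta_j=b$, then
\begin{equation}\label{exact}
g^v_J(\alpha)+\kappa_vt(\alpha)>g^v_J(\beta)+\kappa_vt(\beta).
\end{equation}
In particular, $t(\alpha)>t(\beta)$ if $\alpha$ and $\beta$ also agree outside $j$.
\end{lem}
\begin{proof}
Let $V$ be the space of forms on $\Omega_{J^c}$ orthogonal to $\phi_{J^c}$, and fix $\alpha\in\Omega_J$. The slice $F_\alpha$ contains at least a $1/(2K^r)$ fraction of $F$, so $D_\alpha(\phi_{J^c})$ is bounded in terms of $K$ and $r$. By Theorem \ref{rigid}, $D_\alpha(\psi)\ge c_r\|\psi\|$ for all $\psi\in V$, where $c_r>0$ depends only on $K$ and $r$. No $\psi\in V$ can then be positive everywhere on $F_\alpha$, since that would give $D_\alpha(\psi)\le\E_\alpha\psi=o(\|\psi\|)$.

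Regard the points of $F_\alpha$ as linear functionals on $V$. By the separating hyperplane theorem, $0$ lies in their convex hull. So there is a probability measure $\pi_\alpha$ on $F_\alpha$ under which every $\psi\in V$ has mean zero. Consequently there is a number $t(\alpha)$ with
\[
\E_{\pi_\alpha}g=t(\alpha)\langle g,\phi_{J^c}\rangle\qquad\text{for every form }g\text{ on }\Omega_{J^c}.
\]
Put $\kappa_v=\langle g^v_{J^c},\phi_{J^c}\rangle$. Averaging the defining inequality of the separator $g^v$ over $\pi_\alpha$ and $\pi_\beta$ gives \eqref{exact}. By Theorem \ref{direction} we have $\|\psi^v\|=o(\sqrt n)$, so
\[
\kappa_v\ge\|\phi_{J^c}\|^2-\|\psi^v\|\,\|\phi_{J^c}\|>0.
\]
The last assertion follows because $g^v$ does not depend on coordinate $j$.
\end{proof}

Taking $J=\{j\}$, we see that $t(a)>t(b)$ for every upward step $(a,b)$ in $A_j$. Hence declaring $a<b$ when $(a,b)$ is upward defines a linear order on each block.

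Suppose that $x,y\in F$ are distinct and $x_j\le y_j$ for all $j$. Let $I$ be the set of coordinates in which they differ, and let $v_i=(x_i,y_i)$ for $i\in I$. These steps are upward, so
\begin{equation}\label{wrong}
g^{v_i}(x)>g^{v_i}(y)\qquad\text{for every }i\in I.
\end{equation}

\begin{lem}\label{long}
We have $|I|\le r$ for some $r$ depending only on $K$.
\end{lem}
\begin{proof}
If $|I|$ is large, then some coordinates of $I$ are not exceptional in Theorem \ref{direction}(3). Among them choose $i$ with $\Delta=\phi(v_i)$ smallest, so that $\Delta\ge c$. The boundedly many exceptional coordinates $j\in I$ have $\phi(v_j)\ge-C$. Hence
\[
\phi_{-i}(y)-\phi_{-i}(x)\ge(|I|-C)\Delta.
\]
For $\psi=\psi^{v_i}$, Cauchy--Schwarz and Theorem \ref{direction}(2) give
\[
|\psi(y)-\psi(x)|\le2\sqrt K\sum_{j\in I}\|\psi_j\|\le2\sqrt{K|I|}\,\|\psi\|\le C\Delta\sqrt{|I|}.
\]
So $g^{v_i}(y)-g^{v_i}(x)\ge(|I|-C-C\sqrt{|I|})\Delta$. For large $|I|$ this contradicts \eqref{wrong}.
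\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
We show that the pair $x,y$ above cannot exist. If $I=\{i\}$, then $g^{v_i}(x)=g^{v_i}(y)$, contrary to \eqref{wrong}. So $2\le|I|\le r$, and we may apply Lemma \ref{height} with $J=I$.

For $S\subseteq I$, let $\alpha_S\in\Omega_I$ agree with $y$ on $S$ and with $x$ on $I\setminus S$, and write $t(S)=t(\alpha_S)$. By Lemma \ref{height}, $t(S)$ decreases when $S$ is enlarged. Choose $i\in I$ with $t(\{i\})$ as large as possible. For any $j\in I\setminus\{i\}$ we then have
\[
t(I\setminus\{i\})\le t(\{j\})\le t(\{i\}).
\]
Apply \eqref{exact} to $v=v_i$, $\alpha=\alpha_{I\setminus\{i\}}$ and $\beta=\alpha_{\{i\}}$. Away from coordinate $i$, on which $g^v$ does not depend, $\alpha$ agrees with $y$ and $\beta$ agrees with $x$. Thus
\[
g^v_I(y)-g^v_I(x)>\kappa_v\big(t(\{i\})-t(I\setminus\{i\})\big)\ge0.
\]
Since $x$ and $y$ agree outside $I$, this says that $g^v(y)>g^v(x)$, contradicting \eqref{wrong}.
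\end{proof}

\section{Proof of Theorems 3.1 and 3.2}
By the definition of $\gamma$, an extremal sequence exists. By Theorem \ref{core}, its late terms are antichains, so they have at most $w(k_1,\ldots,k_n)$ elements. With \eqref{llt} this gives $\gamma\le(2\pi)^{-1/2}$, and hence $\gamma=(2\pi)^{-1/2}$.

If Theorem 3.2 failed for some $K$, there would be a sequence of concentrated families with $n\to\infty$ and $|F|\ge(1-o(1))w(k_1,\ldots,k_n)$, none of which is an antichain for any choice of orders. By \eqref{llt} and the value of $\gamma$, this sequence would be extremal, contradicting Theorem \ref{core}.

Finally, let $n\ge n_0$. A concentrated family with more than $w(k_1,\ldots,k_n)$ elements would be an antichain by Theorem 3.2, and no antichain is that large. This proves Theorem 3.1. \qed

\begin{thebibliography}{99}

\bibitem{ASZ} N. Alon, B. Sudakov and A. Zaks, \textit{Acyclic edge colorings of graphs}, J. Graph Theory \textbf{37} (2001), 157--167.

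\bibitem{BTK} N. G. de Bruijn, C. van Ebbenhorst Tengbergen and D. Kruyswijk, \textit{On the set of divisors of a number}, Nieuw Arch. Wiskunde (2) \textbf{23} (1951), 191--193.

\bibitem{Erdos} P. Erd\H{o}s, \textit{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem{Halasz} G. Hal\'asz, \textit{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.

\bibitem{Jones} L. Jones, \textit{On the distribution of sums of vectors}, SIAM J. Appl. Math. \textbf{34} (1978), 1--6.

\bibitem{JK} T. Ju\v{s}kevi\v{c}ius and V. Kurauskas, \textit{Anticoncentration of random vectors via the strong perfect graph theorem}, arXiv preprint (2023).

\bibitem{Katona} G. O. H. Katona, \textit{On a conjecture of Erd\H{o}s and a stronger form of Sperner's theorem}, Studia Sci. Math. Hungar. \textbf{1} (1966), 59--63.

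\bibitem{K65} D. J. Kleitman, \textit{On a lemma of Littlewood and Offord on the distribution of certain sums}, Math. Z. \textbf{90} (1965), 251--259.

\bibitem{K70} D. J. Kleitman, \textit{On a lemma of Littlewood and Offord on the distributions of linear combinations of vectors}, Adv. Math. \textbf{5} (1970), 155--157.

\bibitem{LR} I. Leader and A. J. Radcliffe, \textit{Littlewood--Offord inequalities for random variables}, SIAM J. Discrete Math. \textbf{7} (1994), 90--101.

\bibitem{Petrov} V. V. Petrov, \textit{Sums of Independent Random Variables}, Springer, 1975.

\bibitem{Spink} H. Spink, \textit{Orthogonal symmetric chain decompositions of hypercubes}, arXiv preprint (2017).

\end{thebibliography}

\end{document}
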